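\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bN{\mathbb N}
\def\cS{\mathcal S}
\def\cH{\mathcal H}
\def\cF{\mathcal F}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cB{\mathcal B}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fp{\mathfrak p}
\def\ft{\mathfrak t}
\def\fa{\mathfrak a}
\def\fh{\mathfrak h}
\def\fl{\mathfrak l}
\def\fn{\mathfrak n}
\def\fU{\mathfrak U}
\def\fZ{\mathfrak Z}
\def\la{\lambda}
\def\eps{\varepsilon}
\newcommand\sz[1]{\langle #1\rangle}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
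\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\RE}{Re}

\title[A smooth double commutant theorem]{A smooth double commutant theorem\\ for discrete series\\ and lowest weight representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a unitary representation $U$ of a real reductive group $G$, the {\it smooth double commutant property} asserts that every Schwartz operator in the von Neumann algebra generated by $U(G)$ has the form $U(f)$, with $f$ in Casselman's algebra of rapidly decreasing functions. It follows from the Casselman--Wallach theorem when $U$ has finite length, and it can fail for infinite direct sums.

For connected groups with compact centre, we prove it for arbitrary direct sums of discrete series and of unitary lowest or highest weight representations, with $f$ depending linearly and continuously on the operator. This gives the Schwartz form of Howe's double commutant theorem for dual pairs with one compact member.
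\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive Lie group with compact centre, whose semisimple part has finite centre, and let $K$ be a maximal compact subgroup. The Schwartz algebra $\cS(G)$ of Casselman and Wallach consists of the smooth functions that decrease, with all their derivatives, faster than any exponential of the distance from the identity. It acts in every unitary representation $U$ by
$$
U(f)=\int_G f(g)\,U(g)\,dg\ .
$$

The operator $A=U(f)$ has two evident properties. It belongs to the von Neumann algebra $U(G)''$, and it is a {\it Schwartz operator} (cf.~\cite{DNSZ}): for all $D_1,D_2$ in the enveloping algebra $\fU(\fg)$, the form $\ip{A\,U(D_1)v}{U(D_2)w}$, defined on smooth vectors, is bounded. Von Neumann's theorem says that the operators $U(f)$ are weakly dense in $U(G)''$. The problem studied here is when density can be replaced by the following exact statement, which we call the {\it smooth double commutant property}.
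\begin{enumerate}
\item[(D)] {\it Every Schwartz operator in $U(G)''$ equals $U(f)$ for some $f\in\cS(G)$.}
\end{enumerate}

For compact groups, (D) is the description of smooth functions by their Fourier coefficients \cite{Su}. Its analogue for an irreducible representation of a nilpotent group is due to Howe \cite{Ho1}. For reductive $G$ and $U$ of finite length, (D) follows from the Casselman--Wallach theorem \cite{Ca,Wa2,BK} applied to $G\times G$; see also \cite{dC}. The loss of derivatives in that theorem has recently been bounded uniformly over the discrete series and over the minimal principal series \cite{BGKKS}.

For an infinite direct sum, (D) becomes an interpolation problem, since one function must take prescribed values on infinitely many representations. On the discrete series this is possible in Harish-Chandra's Schwartz space \cite{Ar1}. That space is much larger than $\cS(G)$, and the discrete series form a direct summand of it. For $f\in\cS(G)$, instead, all the operators $\pi(f)$ are tied together by entire functions of the principal series parameters, as in the Paley--Wiener theorems \cite{Ar2,De}. Because of this, (D) can fail already for a direct sum of representations of $SL_2(\bR)$ whose Casimir eigenvalues form an arithmetic progression (Section~\ref{s:limits}).

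A basic infinite sum is the oscillator representation $\omega$ of the metaplectic group on $L^2(\bR^n)$, restricted to the second member of one of the dual pairs
\begin{equation}\label{pairs}
(H,G_0)=\big(O_k,Sp_{2l}(\bR)\big)\ ,\quad \big(U_k,U_{r,s}\big)\ ,\quad \big(Sp_k,O^*_{2l}\big)
\end{equation}
in $Sp_{2n}(\bR)$, where $H$ is compact. Let $\widetilde H$ be the preimage of $H$ in the metaplectic group, and $G$ the identity component of the preimage of $G_0$. Two double commutant theorems are known \cite{Ho2,Ho3,KV}. The differential operators with polynomial coefficients that commute with $\widetilde H$ form the algebra $\omega(\fU(\fg))$, and the bounded operators that commute with $\widetilde H$ form $\omega(G)''$. For $C^*$-algebraic versions of the theta correspondence see \cite{GMS}. Property (D) is the corresponding statement for Schwartz kernels. It is related to the polynomial theorem as the theorem of Schwarz and Mather on smooth invariants \cite{Sc,Ma} is related to the first fundamental theorem of invariant theory.

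To our knowledge (D) has not been stated as a conjecture, and it has not been proved for any sum of infinitely many inequivalent infinite-dimensional representations of a reductive group. We prove it for two classes at once. Let $\Pi\subset\widehat G$ be the set of irreducible unitary representations which are either square integrable or of lowest weight. The latter are defined in Section~\ref{s:lw}; they include the highest weight representations, and their parameters may be singular.

\begin{theorem}\label{main}
Property {\rm(D)} holds for every Hilbert direct sum of representations in $\Pi$, with arbitrary multiplicities.
\end{theorem}

\begin{theorem}\label{howe}
For each dual pair in \eqref{pairs}, the operators $\omega(f)$ with $f\in\cS(G)$ are exactly the operators with kernel in $\cS(\bR^n\times\bR^n)$ that commute with $\omega(\widetilde H)$. Equivalently, they are the operators whose Weyl symbol is an $H$-invariant Schwartz function on $\bR^{2n}$. The function $f$ can be chosen to depend linearly and continuously on the kernel.
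\end{theorem}

Both results come from an interpolation theorem. For $\tau\in\widehat K$, let $P_\tau$ be the isotypic projection, $c_\tau\ge0$ the Casimir eigenvalue, and $\sz\tau=2+c_\tau$. Let $\cS(\Pi)$ be the Fr\'echet space of families $A=(A_\pi)_{\pi\in\Pi}$, with $A_\pi$ a bounded operator on the space $\cH_\pi$ of $\pi$, such that
$$
\|A\|_{(N)}=\sup_{\pi\in\Pi}\ \sup_{\tau,\sigma\in\widehat K}\ \sz\tau^N\sz\sigma^N\,\|P_\tau A_\pi P_\sigma\|<\infty\qquad\forall N\in\bN\ .
$$

\begin{theorem}\label{interpolation}
The Fourier transform $\cF f=\big(\pi(f)\big)_{\pi\in\Pi}$ maps $\cS(G)$ onto $\cS(\Pi)$, and it has a continuous linear right inverse $\cE$.
\end{theorem}

We solve the problem for one pair of $K$-types at a time, with a loss which is polynomial in the types, and then sum. A reduction to $K$-types of this kind is used by Astengo, Di Blasio and Ricci \cite{ADR} to extend spherical transforms on motion groups. Here we fix a unit vector $e_\pi$ in a distinguished $K$-type of each $\pi\in\Pi$, and we need two estimates, both uniform in $\pi$:
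\begin{enumerate}[\rm(i)]
\item there is a function in $\cS(G)$, with norms of polynomial size, which acts in $\pi$ as the projection onto $\bC e_\pi$ and as zero in the other representations of the same class (Proposition~\ref{isolation});
\item every unit vector of type $\tau$ in $\cH_\pi$ equals $\pi(a)e_\pi$, where $a$ has polynomial size and is supported in a ball of radius $O(\log\sz\tau)$ (Corollary~\ref{generation}).
\end{enumerate}

The proof of (i) combines the integrality of the Casimir eigenvalues, Parthasarathy's inequality \cite{Pa} and finite propagation speed \cite{CGT}. Related devices are the pseudo-coefficients built from the Dirac operator \cite{La} and the entire multipliers of \cite{BLZZ}.

In (ii) the logarithm is essential, because the weights that define $\cS(G)$ are exponential. As in \cite{BK}, the statement is deduced from a lower bound for matrix coefficients. For discrete series this bound comes from the orthogonality relations and from uniform decay estimates of the type found by Trombi and Varadarajan \cite{TV}. Singular lowest weight representations have no orthogonality relations. For them we compare the unitary norm with a weighted $L^2$ norm of matrix coefficients, one energy level at a time. The ratio of the two norms loses only a factor $1+C/j$ at level $j$, so the total loss is polynomial.

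\medskip

Section 2 contains the notation and the elementary properties of $\cS(G)$. In Section 3 we describe the distinguished $K$-type, first for each class and then in a common notation. Sections 4 and 5 prove (i) and (ii). In Section 6 we prove the three theorems, give applications to cusp forms and to Fr\'echet representations, and discuss the limits of the result.

\section{$K$-types and the Schwartz algebra}

This section collects standard material, for which we refer to \cite{Wa1,BK}. The group $G$ is finitely covered by the product of a torus and a semisimple group with finite centre, so the results that we quote for semisimple groups apply to it.

The letter $C$ denotes positive constants that depend only on $G$ and may change from one occurrence to the next; $C_N$ may also depend on $N$. Since $\sz\tau\ge2$, a constant factor can be absorbed into a power $\sz\tau^C$.

\subsection{Casimir operators}
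Let $\fg=\fk\oplus\fp$ be the Cartan decomposition and $T$ a maximal torus of $K$, with character lattice $\Lambda\subset i\ft^*$. We assume that $\ft$ is a Cartan subalgebra of $\fg$, since otherwise $\Pi$ is empty. Choose a basis $\{\chi_j\}$ of the character group of the torus $G/[G,G]$ and put
$$
B(X,Y)=\tr(\ad X\,\ad Y)+\sum_jd\chi_j(X)\,d\chi_j(Y)\ .
$$
This invariant form is negative definite on $\fk$ and positive definite on $\fp$. Changing its sign on $\fk$ gives an inner product on $\fg$, hence a left-invariant Riemannian metric on $G$.

On $i\ft$ the form $B$ is a sum of squares of elements of $\Lambda$, so the dual inner product $(\cdot,\cdot)$ is rational on $\Lambda$. Moreover the restriction of $\Lambda$ to $\ft\cap[\fg,\fg]$ contains the root lattice with finite index. We can therefore fix an integer $q\ge1$ such that
\begin{equation}\label{integrality}
(\nu,\nu')\in q^{-1}\bZ\ ,\qquad \nu(Y)\in q^{-1}\bZ
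\end{equation}
for all $\nu,\nu'\in\frac12\Lambda$ and all $Y\in(\ft\cap[\fg,\fg])_\bC$ on which the roots take integer values.

Fix a positive system $\Phi_c^+$ of compact roots, with half sum $\rho_c$, and identify $K$-types with their highest weights. For a positive system $\Phi^+\supset\Phi_c^+$ of roots of $\fg_\bC$, let $\rho_n$ be the half sum of its noncompact roots and $\rho=\rho_c+\rho_n$. The norm $|\rho|$ does not depend on $\Phi^+$.

Let $\Delta_K$ and $\Delta_\fp$ be minus the sums of squares of orthonormal bases of $\fk$ and $\fp$. The Casimir element and the Laplacian are
$$
\Omega=\Delta_K-\Delta_\fp\ ,\qquad \Delta=\Delta_K+\Delta_\fp=2\Delta_K-\Omega\ .
$$
The operator $\Delta_K$ acts in $\tau$ by $c_\tau=(\tau,\tau+2\rho_c)$, and $\Omega$ acts in $\pi\in\widehat G$ by a real scalar $c_\pi$. Put $\cH_\pi(\tau)=P_\tau\cH_\pi$. If this space is nonzero, then, since $\pi(\Delta_\fp)\ge0$,
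\begin{equation}\label{casimirs}
c_\pi\le c_\tau\ ,\qquad \pi(\Delta)=2c_\tau-c_\pi\quad\text{on }\cH_\pi(\tau)\ .
\end{equation}
By Weyl's dimension formula and Harish-Chandra's bound on multiplicities,
\begin{equation}\label{dimension}
\dim\cH_\pi(\tau)\le\sz\tau^C\ .
\end{equation}

\subsection{Schwartz norms}
For $g=k\exp X$, with $k\in K$ and $X\in\fp$, put $|g|=|X|$. This function is bi-$K$-invariant, symmetric, subadditive and $1$-Lipschitz, and its square is smooth. We have $\|\Ad g\|\le e^{C|g|}$, and we fix $n_0>0$ such that $e^{-n_0|g|}$ is integrable.

Let $L$ and $R$ be the left and right regular representations. The topology of $\cS(G)$ is given by the norms
$$
\|f\|_{(N)}=\max_D\int_Ge^{N|g|}\,|L_Df(g)|\,dg\ ,
$$
where $D$ runs over the products of at most $N$ elements of a fixed basis of $\fg$. By the bound on $\Ad g$, these norms also control the right derivatives, and
\begin{equation}\label{convolution}
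\|a*f*b\|_{(N)}\le C_N\,\big\|e^{CN|\cdot|}a\big\|_1\,\big\|e^{CN|\cdot|}b\big\|_1\,\|f\|_{(N)}\ .
\end{equation}
With $D=(2+\Delta_K)^N$ we have
\begin{equation}\label{decay}
\sz\tau^N\sz\sigma^NP_\tau\pi(f)P_\sigma=P_\tau\,\pi(L_DR_Df)\,P_\sigma\ .
\end{equation}
Hence $\cF$ is continuous from $\cS(G)$ to $\cS(\Pi)$.

\section{The distinguished $K$-type}

We now attach to each $\pi\in\Pi$ a $K$-type $\la_\pi$ of multiplicity one. Its main property is that $\pi$ has the largest Casimir eigenvalue among the irreducible unitary representations containing $\la_\pi$. The only additional information needed later is the quadratic bound in Lemma~\ref{levels}.

\subsection{Lowest weight representations}\label{s:lw}
Suppose that $iZ$ is a central element of $\fk$ and that $\fp_\bC=\fp^+\oplus\fp^-$, where $\ad Z=\pm1$ on $\fp^\pm$. We may take $iZ\in[\fg,\fg]$, and then there are at most finitely many such $Z$. We call $\pi\in\widehat G$ a {\it lowest weight representation} if, for one of them, $\fp^-$ annihilates a nonzero $K$-finite vector. Replacing $Z$ by $-Z$ gives the highest weight representations.

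Fix such a pair $\pi,Z$. Let $V$ be the space of $K$-finite vectors, and $V_0\subset V$ an irreducible $K$-subspace annihilated by $\fp^-$, of type $\la$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem,
$$
V=\bigoplus_{j\ge0}V_j\ ,\qquad V_j=(\fp^+)^jV_0\ ,
$$
and $Z$ acts on $V_j$ by $\la(Z)+j$. So each isotypic component lies in a single $V_j$, the type $\la$ has multiplicity one, and $\fp^-V_j\subset V_{j-1}$.

Let $\beta_1,\dots,\beta_r$ be the roots in $\fp^+$, and $\Phi^+=\Phi_c^+\cup\{\beta_1,\dots,\beta_r\}$. Since $2\rho_n$ is a character of $K$, it is orthogonal to $\rho_c$. Choose root vectors $E_a\in\fp^-$ for the roots $-\beta_a$, with $B(E_a,\bar E_a)=1$. Then $[\bar E_a,E_a]$ acts on a vector of weight $\nu$ by $(\nu,\beta_a)$, the sum of these brackets is central in $\fk_\bC$, and
$$
\Delta_\fp=-\sum_a(E_a\bar E_a+\bar E_aE_a)=-2\sum_a\bar E_aE_a+\sum_a[\bar E_a,E_a]\ .
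$$
Put
$$
b(\tau)=c_\tau-2(\tau,\rho_n)=|\tau+\rho_c-\rho_n|^2-|\rho|^2\ .
$$
In a unitary representation the adjoint of $E_a$ is $-\bar E_a$. Thus, for every $\pi'\in\widehat G$ and $v\in\cH_{\pi'}(\tau)$, we obtain Parthasarathy's identities \cite{Pa}
\begin{equation}\label{ladder}
-2\sum_a\bar E_aE_av=\big(b(\tau)-c_{\pi'}\big)v\ ,\qquad 2\sum_a\|E_av\|^2=\big(b(\tau)-c_{\pi'}\big)\|v\|^2\ .
\end{equation}
In particular $c_\pi=b(\la)$.

\begin{lemma}\label{extremal1}
If $\pi'\in\widehat G$ contains $\la$, then $c_{\pi'}\le c_\pi$, with equality only for $\pi'=\pi$.
\end{lemma}

\begin{proof}
The inequality follows from \eqref{ladder}. In case of equality, $\fp^-$ annihilates $\cH_{\pi'}(\la)$. Then the Harish-Chandra modules of $\pi$ and $\pi'$ are both irreducible quotients of $\fU(\fg)\otimes_{\fU(\fk_\bC+\fp^-)}V_0$, which has only one such quotient.
\end{proof}

\begin{lemma}\label{levels}
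There is $\gamma>0$, depending only on $G$, such that $b(\tau)-c_\pi\ge\gamma j^2$ for every $K$-type $\tau$ of $V_j$.
\end{lemma}

\begin{proof}
Let $j\ge1$. Since $V_j$ is a quotient of $(\fp^+)^{\otimes j}\otimes V_0$, we have $\tau=\la+\nu$, where $\nu$ is a sum of $j$ roots $\beta_a$. Thus $|\nu|\le Cj$, and $|\nu|\ge j/|Z|$ because $\nu(Z)=j$. If $e\in V_0$ is a unit vector of weight $\la$, then
$$
(\la,\beta_a)=\ip{[\bar E_a,E_a]e}{e}=\|\bar E_ae\|^2\ge0\ .
$$
Therefore
$$
b(\tau)-b(\la)=|\nu|^2+2(\la,\nu)+2(\nu,\rho_c-\rho_n)\ge |Z|^{-2}j^2-Cj\ .
$$
This proves the claim for $j$ larger than a constant depending only on $G$.

For every $j\ge1$ we also have $b(\tau)-c_\pi>0$. Otherwise $\fp^-$ would annihilate $\cH_\pi(\tau)$ by \eqref{ladder}, and this space would generate a submodule not containing $V_0$. By \eqref{integrality}, $b(\tau)-c_\pi\ge1/q$, which covers the remaining values of $j$.
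\end{proof}

\subsection{Discrete series}\label{s:ds}
We use the following facts; see \cite{HC}, \cite{AS} and \cite[Ch.~6 and 8]{Wa1}. A discrete series $\pi$ is determined by its Harish-Chandra parameter $\mu\in i\ft^*$, which is regular and $\Phi_c^+$-dominant. Let $\Phi^+=\{\alpha:(\mu,\alpha)>0\}$. Then $\mu+\rho\in\Lambda$, the infinitesimal character of $\pi$ is $\mu$, and $c_\pi=|\mu|^2-|\rho|^2$. The $K$-type
$$
\la=\mu+\rho_n-\rho_c
$$
occurs in $\pi$ with multiplicity one, and every $K$-type of $\pi$ is obtained from $\la$ by adding a sum of roots in $\Phi^+$.

We also use the Dirac inequality \cite{Pa}, \cite[Lemma~4.2]{VZ}: if $\pi'\in\widehat G$ contains $\tau$, and $\tau-\rho_n$ is $\Phi_c^+$-dominant, then
$$
c_{\pi'}\le|\tau-\rho_n+\rho_c|^2-|\rho|^2\ .
$$

\begin{lemma}\label{extremal2}
If $\pi'\in\widehat G$ contains $\la$, then $c_{\pi'}\le c_\pi$. If equality holds and $\pi'$ is a discrete series, then $\pi'=\pi$.
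\end{lemma}

\begin{proof}
The parameter $\mu$ takes positive integer values on the positive compact coroots. So $\la-\rho_n=\mu-\rho_c$ is dominant, and the Dirac inequality gives the first claim.

Let $\pi'$ be a discrete series containing $\la$, with parameter $\mu'$ and corresponding half sum $\rho_n'$. Then $\mu-\mu'=(\rho_n'-\rho_n)+\nu$, where both $\nu$ and $\rho_n'-\rho_n$ are sums of roots positive for $\mu'$. Hence $(\mu',\mu-\mu')\ge0$ and
$$
c_\pi-c_{\pi'}=|\mu|^2-|\mu'|^2\ge|\mu-\mu'|^2\ ,
$$
which gives the second claim.
\end{proof}

\subsection{A common notation}
Let $\Pi_1$ be the set of lowest weight representations and $\Pi_2=\Pi\setminus\Pi_1$, so that $\Pi_2$ consists of discrete series. We write $\la_\pi$ for the type $\la$ of Section~\ref{s:lw} if $\pi\in\Pi_1$ (for one fixed choice of $Z$), and for that of Section~\ref{s:ds} if $\pi\in\Pi_2$. We fix a unit vector $e_\pi\in\cH_\pi(\la_\pi)$.

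\begin{proposition}\label{common}
The following statements hold for every $\pi\in\Pi$.
\begin{enumerate}[\rm(a)]
\item $c_\pi\in q^{-1}\bZ$, $c_\pi\ge-|\rho|^2$, and $\sz{\la_\pi}\le C\sz\tau$ for every $K$-type $\tau$ of $\pi$.
\item $\RE\ip{\pi(\exp X)e_\pi}{e_\pi}\ge\frac12$ for $X\in\fg$ with $|X|\le(C\sz{\la_\pi})^{-1}$. Consequently
$$
\int_{|g|\le1}|\ip{e_\pi}{\pi(g)e_\pi}|^2\,dg\ge\sz{\la_\pi}^{-C}\ .
$$
\end{enumerate}
Moreover,
\begin{equation}\label{counting}
\sum_{\pi\in\Pi}\ \sum_{\sz\tau\le M}\dim\cH_\pi(\tau)\le M^C\qquad\forall M\ge2\ .
\end{equation}
\end{proposition}

\begin{proof}
In both classes $c_\pi=|\la_\pi+\rho_c-\rho_n|^2-|\rho|^2$, with $\rho_n$ in a finite subset of $\frac12\Lambda$. Together with \eqref{integrality} and \eqref{casimirs}, this gives (a). By \eqref{casimirs} and (a),
$$
\|\pi(\exp X)e_\pi-e_\pi\|^2\le\|\pi(X)e_\pi\|^2\le|X|^2\ip{\pi(\Delta)e_\pi}{e_\pi}\le C|X|^2\sz{\la_\pi}\ ,
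$$
which gives (b). Finally, within each class $\pi$ is determined by $\la_\pi$ and $\Phi^+$. By (a), at most $M^C$ members of $\Pi$ contain a type with $\sz\tau\le M$. There are at most $M^C$ such types, and \eqref{counting} follows from \eqref{dimension}.
\end{proof}

\section{Isolation of a single representation}

This section proves item (i) of the Introduction. For $u,v\in\cH_\pi$ we write $u\otimes v^*$ for the operator $\ip{\cdot}{v}\,u$.

\begin{proposition}\label{isolation}
For each $\pi\in\Pi$ there is $\phi_\pi\in\cS(G)$ with
$$
\pi(\phi_\pi)=e_\pi\otimes e_\pi^*\ ,\qquad \|\phi_\pi\|_{(N)}\le C_N\sz{\la_\pi}^{N+C}\quad\forall N\in\bN\ .
$$
Moreover $\pi'(\phi_\pi)=0$ for all $\pi'\in\Pi\setminus\{\pi\}$ if $\pi\in\Pi_1$, and for all $\pi'\in\Pi_2\setminus\{\pi\}$ if $\pi\in\Pi_2$.
\end{proposition}

\begin{proof}
Write $\la=\la_\pi$ and $e=e_\pi$. The measure
$$
\eps=(\dim\la)\,\ip{e}{\pi(k)e}\,dk
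$$
on $K$ is a self-adjoint idempotent. It acts as zero in every representation not containing $\la$, and $\pi(\eps)=e\otimes e^*$ because $\la$ has multiplicity one in $\pi$.

Rescaling a fixed bump function in exponential coordinates, we get a smooth $\theta\ge0$ of integral one, supported in the neighbourhood of Proposition~\ref{common}(b). Then $|\ip{\pi(\theta)e}{e}|\ge\frac12$. The function
$$
\psi=\ip{\pi(\theta)e}{e}^{-1}\,\eps*\theta*\eps
$$
is supported in $\{|g|\le1\}$ and satisfies
\begin{equation}\label{psi}
\pi(\psi)=e\otimes e^*\ ,\qquad\|L_D\psi\|_2\le C_N\sz\la^{N+C}
\end{equation}
for the monomials $D$ of degree at most $N$. It remains to remove the other representations that contain $\la$.

Right convolution by $\eps$ is an orthogonal projection in $L^2(G)$. It commutes with left translations and with the Laplace--Beltrami operator $R_\Delta$. On its range $R_{\Delta_K}=c_\la$, so that there
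$$
\square:=R_\Delta-(2c_\la-c_\pi)=c_\pi-R_\Omega\ .
$$
This operator is essentially self-adjoint on $C_c^\infty(G)*\eps$. For $f$ in this space, $\pi'(f)=0$ unless $\pi'$ contains $\la$. By the Plancherel formula and Lemmas~\ref{extremal1} and~\ref{extremal2},
$$
\ip{\square f}{f}=\int_{\widehat G}(c_\pi-c_{\pi'})\,\|\pi'(f)\|_{\rm HS}^2\,d\pi'\ge0\ .
$$
Hence $\cos(t\sqrt\square)$ is a contraction of $L^2(G)*\eps$ for every real $t$.

The function $w_t=\cos(t\sqrt\square)\psi$ is the smooth solution of $\partial_t^2w+\square w=0$ with initial data $(\psi,0)$. Since $\square$ differs from the Laplacian by a constant, the propagation speed is one, and $w_t$ is supported in $\{|g|\le1+|t|\}$. Also $L_Dw_t=\cos(t\sqrt\square)L_D\psi$. By \eqref{psi} and the Cauchy--Schwarz inequality,
\begin{equation}\label{wave}
\|w_t\|_{(N)}\le C_N\,e^{(N+n_0)|t|}\,\sz\la^{N+C}\ .
\end{equation}
If $\pi'$ does not contain $\la$, then $\pi'(w_t)=0$. If it does, applying $\pi'$ to the differential equation gives
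$$
\pi'(w_t)=\cos\big(t\sqrt{c_\pi-c_{\pi'}}\big)\,\pi'(\psi)\ .
$$

Let $\sinc$ be the cardinal sine, normalized to equal $1$ at $0$ and to vanish at the other integers, and put
$$
m(z)=e^{-z^2}\sinc(qz^2)\ .
$$
This is an even entire function with $|m(x+iy)|\le e^{-x^2+y^2+8q|xy|}$. Shifting the contour shows that $m(x)=\int_\bR\widehat m(t)\cos(tx)\,dt$, where $\widehat m$ decreases faster than every exponential. By \eqref{wave}, the integral
$$
\phi_\pi=\int_\bR\widehat m(t)\,w_t\,dt
$$
converges in $\cS(G)$ and satisfies the required norm bounds. For $\pi'$ containing $\la$,
$$
\pi'(\phi_\pi)=e^{c_{\pi'}-c_\pi}\sinc\big(q(c_\pi-c_{\pi'})\big)\,\pi'(\psi)\ .
$$
In particular $\pi(\phi_\pi)=e\otimes e^*$. For $\pi'\in\Pi$ the number $q(c_\pi-c_{\pi'})$ is an integer. So $\pi'(\phi_\pi)=0$ unless $\pi'$ contains $\la$ and $c_{\pi'}=c_\pi$. The equality cases of Lemmas~\ref{extremal1} and~\ref{extremal2} complete the proof.
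\end{proof}

\section{Uniform lower bounds for matrix coefficients}

For $\pi\in\Pi$ and $v\in\cH_\pi$ put
$$
F_v(g)=\ip{v}{\pi(g)e_\pi}\ .
$$
The map $v\mapsto F_v$ intertwines $\pi$ with $L$, and $|F_v|\le\|v\|$. Our aim is the following estimate.

\begin{proposition}\label{lower}
For all $\pi\in\Pi$, $\tau\in\widehat K$ and $v\in\cH_\pi(\tau)$,
$$
\|v\|^2\le\sz\tau^C\int_{|g|\le C\log\sz\tau}|F_v(g)|^2\,dg\ .
$$
\end{proposition}

Before proving it, we deduce item (ii) of the Introduction.

\begin{corollary}\label{generation}
For every $\pi\in\Pi$ and every unit vector $u\in\cH_\pi(\tau)$ there is a bounded function $a_u$ with compact support such that
$$
\pi(a_u)e_\pi=u\ ,\qquad\big\|e^{N|\cdot|}a_u\big\|_1\le\sz\tau^{C(N+1)}\quad\forall N\ge0\ .
$$
\end{corollary}

\begin{proof}
Let $Q$ be the ball in Proposition~\ref{lower} and
$$
Sv=\int_QF_v(g)\,\pi(g)e_\pi\,dg\ .
$$
Since $Q$ is left $K$-invariant, $S$ commutes with $\pi(K)$ and preserves $\cH_\pi(\tau)$. On this space $S\ge\sz\tau^{-C}$. So $u=Sv$ with $\|v\|\le\sz\tau^C$, and we take $a_u=\mathbf 1_QF_v$. The bound follows because $Q$ has volume at most $\sz\tau^C$ and $e^{|g|}\le\sz\tau^C$ on $Q$.
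\end{proof}

The two classes require different arguments.

\subsection{Proof of Proposition~\ref{lower} for lowest weight representations}
Let $\pi\in\Pi_1$, with the notation of Section~\ref{s:lw}. Consider the smooth weight
$$
W(g)=\exp\big(-2n_0\sqrt{1+|g|^2}\,\big)
$$
and the $K$-invariant Hermitian form on $V$
$$
\ip uv_W=\int_GF_u\,\overline{F_v}\;W\,dg\ ,\qquad p(v)=\ip vv_W^{1/2}\ .
$$
This form is not $G$-invariant, but its failure to be invariant is bounded independently of $\pi$. Indeed, subadditivity of $|g|$ gives $|L_{\bar E_a}W|\le2n_0W$. The functions $F_u,F_v$ and their left derivatives are bounded, so the integral of $L_{\bar E_a}\big(F_u\overline{F_v}\,W\big)$ vanishes. Therefore
\begin{equation}\label{parts}
\big|\ip{\bar E_au}{v}_W+\ip{u}{E_av}_W\big|\le2n_0\,p(u)\,p(v)\qquad\forall u,v\in V\ .
\end{equation}

\begin{lemma}\label{step}
For $V_j\ne0$ let $m_j=\min\{p(v):v\in V_j,\ \|v\|=1\}$. Then
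$$
m_{j-1}\le\Big(1+\frac Cj\Big)\,m_j\qquad(j\ge1)\ .
$$
\end{lemma}

\begin{proof}
Distinct isotypic components are orthogonal for both Hermitian forms. So the minimum $m_j$ is attained at a unit vector $v$ of a single type $\tau$. Put
$$
\kappa^2=\tfrac12\big(b(\tau)-c_\pi\big)\ ,\qquad s^2=\sum_ap(E_av)^2\ ,\qquad \kappa,s\ge0\ .
$$
Apply \eqref{parts} with $u=E_av$ and sum over $a$. By the first identity in \eqref{ladder},
$$
s^2\le\kappa^2m_j^2+2n_0\sqrt r\,s\,m_j\ .
$$
It follows that $s\le(\kappa+2n_0\sqrt r\,)\,m_j$. On the other hand $E_av\in V_{j-1}$, so the second identity in \eqref{ladder} gives
$$
s^2\ge m_{j-1}^2\sum_a\|E_av\|^2=\kappa^2m_{j-1}^2\ .
$$
By Lemma~\ref{levels}, $\kappa\ge j\sqrt{\gamma/2}$. Hence $m_{j-1}\le(1+2n_0\sqrt r/\kappa)\,m_j\le(1+C/j)\,m_j$.
\end{proof}

We may take $C\ge1$ in the lemma, so that $1+C/j\le(1+1/j)^C$. Multiplying the inequalities gives
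$$
m_j\ge(j+1)^{-C}m_0\ .
$$
By Schur's lemma $m_0=p(e_\pi)$, and this is at least $\sz{\la_\pi}^{-C}$ by Proposition~\ref{common}(b). If $\tau$ occurs in $V_j$, then $\gamma j^2\le b(\tau)-c_\pi\le C\sz\tau$ and $\sz{\la_\pi}\le C\sz\tau$. We conclude that
$$
\int_G|F_v|^2\,W\,dg\ge\sz\tau^{-C}\|v\|^2\qquad\forall v\in\cH_\pi(\tau)\ .
$$
The region $|g|>M$ contributes at most $Ce^{-n_0M}\|v\|^2$ to this integral. If $M$ is a large enough fixed multiple of $\log\sz\tau$, this is less than half of the right-hand side. Since $W\le1$, the proposition follows for $\pi\in\Pi_1$.

\subsection{Proof of Proposition~\ref{lower} for discrete series}
Let $\fa\subset\fp$ be maximal abelian, $\fa^+$ a closed Weyl chamber, and $\rho_\fa$ the half sum of the positive restricted roots, counted with multiplicity. The next lemma is a form of the uniform estimates of \cite{TV}. We include a proof, by Harish-Chandra's method of differential equations, to make the dependence on $\pi$ explicit.

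\begin{lemma}\label{uniform}
There is $\eta>0$, depending only on $G$, such that for every discrete series $\pi$ and all unit vectors $u\in\cH_\pi(\tau)$, $v\in\cH_\pi(\sigma)$,
$$
|\ip{\pi(\exp X)u}{v}|\le\sz\tau^C\sz\sigma^C\,e^{-\rho_\fa(X)-\eta|X|}\qquad\forall X\in\fa^+\ .
$$
\end{lemma}

\begin{proof}
Let $\Xi$ be Harish-Chandra's spherical function. On $\fa^+$ it satisfies $\Xi(\exp X)\le Ce^{-\rho_\fa(X)}(1+|X|)^d$ for some $d$. We use two facts on $K$-finite vectors $u',v'$ of a discrete series. First, by \cite{CHH},
$$
|\ip{\pi(g)u'}{v'}|\le(d_{u'}d_{v'})^{1/2}\,\|u'\|\,\|v'\|\,\Xi(g)\ ,
$$
where $d_{u'}$ is the dimension of the span of $\pi(K)u'$. Second, by \cite{HC}, each such coefficient is $O\big(\Xi(g)(1+|g|)^{-k}\big)$ for every $k$. No uniformity is needed in the second fact.

For fixed $D\in\fU(\fg)$, Nelson's inequality \cite{Ne} gives $\|\pi(D)u\|\le C_D\|\pi(1+\Delta)^ku\|$, with $k$ and $C_D$ independent of $\pi$. By \eqref{casimirs} and \eqref{dimension}, both $\|\pi(D)u\|$ and $d_{\pi(D)u}$ are at most a power of $\sz\tau$. Hence, for $D,D'$ in any fixed finite subset of $\fU(\fg)$ and $X\in\fa^+$,
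\begin{equation}\label{apriori}
e^{\rho_\fa(X)}\,|\ip{\pi(\exp X)\pi(D)u}{\pi(D')v}|\le\sz\tau^C\sz\sigma^C(1+|X|)^d\ .
\end{equation}

Let $Y$ be an element of the basis of $\fa$ dual to the simple restricted roots. The eigenvalues of $\ad Y$ are integers, and according to their signs $\fg=\bar\fn\oplus\fl\oplus\fn$. Let $\fh\supset\fa$ be a Cartan subalgebra, with complex Weyl group $\mathcal W$. The coefficients of the polynomial $\prod_{w\in\mathcal W}(x-wY)$ are $\mathcal W$-invariant elements of the symmetric algebra of $\fh_\bC$. Under the Harish-Chandra isomorphism they correspond to elements $z_k$ of the centre $\fZ(\fg)$ of $\fU(\fg)$. The polynomial vanishes at $x=Y$, and each $z_k$ is congruent modulo $\bar\fn\,\fU(\fg)$ to its projection in $\fZ(\fl)$. Taking the $\rho$-shift into account, we get an identity
\begin{equation}\label{identity}
\sum_kz_k\big(Y+\rho_\fa(Y)\big)^k=\sum_iN_iD_i\ ,
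\end{equation}
where $D_i\in\fU(\fg)$ and the $N_i\in\bar\fn$ are restricted root vectors. This identity does not depend on $\pi$.

Let $\chi\in\fh_\bC^*$ represent the infinitesimal character of $\pi$, and put $s_w=\chi(wY)$. Then $\sum_k\pi(z_k)x^k=\prod_w(x-s_w)$. An inner automorphism of $\fg_\bC$ carries $\fh_\bC$ to $\ft_\bC$ and $\chi$ to the Harish-Chandra parameter $\mu\in\frac12\Lambda$. By \eqref{integrality} and \eqref{casimirs},
$$
s_w\in q^{-1}\bZ\ ,\qquad|s_w|\le C\sz\tau\ .
$$

Fix $X'\in\fa^+$ and define, for $t\ge0$,
$$
f(t)=e^{\rho_\fa(X'+tY)}\,\ip{\pi(\exp(X'+tY))u}{v}\ .
$$
Differentiating $f$ amounts to applying $Y+\rho_\fa(Y)$ to $u$. In particular all derivatives of $f$ tend to $0$ as $t\to\infty$. The operator $\Ad\exp(X'+tY)$ multiplies each $N_i$ by a positive factor at most $e^{-t}$. We apply \eqref{identity} to $u$, move the $N_i$ onto $v$ and use \eqref{apriori}. With $\delta=1/(2q)$ and $M=\sz\tau^C\sz\sigma^C(1+|X'|)^d$, this gives
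\begin{equation}\label{ode}
\Big|\prod_w\Big(\frac d{dt}-s_w\Big)f(t)\Big|\le Me^{-\delta t}\ ,\qquad|f^{(k)}(0)|\le M\quad(k\le|\mathcal W|)\ .
\end{equation}

Now suppose that $y'-sy=h$, with $s\in q^{-1}\bZ$, $|h(t)|\le M'e^{-\delta t}$ and $y(t)\to0$. Then
$$
|y(t)|\le\big(|y(0)|+M'/\delta\big)\,e^{-\delta t}\ .
$$
For $s\ge0$ this follows from $y(t)=-\int_t^\infty e^{s(t-t')}h(t')\,dt'$. Otherwise $s\le-2\delta$, and it follows from $y(t)=e^{st}y(0)+\int_0^te^{s(t-t')}h(t')\,dt'$.

Removing the $|\mathcal W|$ factors in \eqref{ode} one after the other, we obtain
$$
|f(t)|\le\sz\tau^C\sz\sigma^C(1+|X'|)^d\,e^{-\delta t}\ .
$$
Every $X\in\fa^+$ can be written as $X'+tY$, where $t\ge|X|/C$ is its largest coordinate in the dual basis and $X'\in\fa^+$ satisfies $|X'|\le C|X|$. The lemma follows.
\end{proof}

Let now $\pi\in\Pi_2$ and $v\in\cH_\pi(\tau)$. By the orthogonality relations and Proposition~\ref{common},
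$$
\int_G|F_v|^2\,dg=\|v\|^2\int_G|F_{e_\pi}|^2\,dg\ge\sz\tau^{-C}\|v\|^2\ .
$$
In the decomposition $G=K\exp(\fa^+)K$, the Haar measure has density at most $Ce^{2\rho_\fa(X)}$. Since $K$ preserves the unit sphere of each isotypic component, Lemma~\ref{uniform} gives
$$
\int_{|g|>M}|F_v|^2\,dg\le\sz\tau^Ce^{-\eta M}\|v\|^2\ .
$$
Taking for $M$ a large enough fixed multiple of $\log\sz\tau$ completes the proof of Proposition~\ref{lower}.

\section{Summation over $K$-types and conclusion}

We now combine Proposition~\ref{isolation} and Corollary~\ref{generation} to construct preimages of the matrix units, and we add them up.

\subsection{Proof of Theorem~\ref{interpolation}}
For each $\pi\in\Pi$ choose an orthonormal basis $\cB_\pi$ of $\cH_\pi$ in which every vector $u$ has a single $K$-type $\tau_u$. For $u,v\in\cB_\pi$ put
$$
f_{u,v}=a_u*\phi_\pi*a_v^*\ ,\qquad\text{where }a_v^*(g)=\overline{a_v(g^{-1})}\ .
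$$
Then $\pi(f_{u,v})=u\otimes v^*$, and $\pi'(f_{u,v})=0$ whenever $\pi'(\phi_\pi)=0$. By \eqref{convolution}, Propositions~\ref{common}(a) and~\ref{isolation}, and Corollary~\ref{generation},
$$
\|f_{u,v}\|_{(N)}\le C_N\big(\sz{\tau_u}\sz{\tau_v}\big)^{C(N+1)}\ .
$$
For $A\in\cS(\Pi)$ define
$$
\cE_0A=\sum_{\pi\in\Pi}\ \sum_{u,v\in\cB_\pi}\ip{A_\pi v}{u}\,f_{u,v}\ .
$$
We have $|\ip{A_\pi v}{u}|\le\|A\|_{(M)}\big(\sz{\tau_u}\sz{\tau_v}\big)^{-M}$ for every $M$. By \eqref{counting}, the sum $\sum_\pi\sum_{u\in\cB_\pi}\sz{\tau_u}^{-M}$ is finite for large $M$. So the series converges absolutely in $\cS(G)$, and $\cE_0$ is linear and continuous.

Consider the continuous operator $\cN=\cF\cE_0-I$ on $\cS(\Pi)$. By the vanishing statements in Proposition~\ref{isolation}, $\cN A$ is supported in $\Pi_1$ for every $A$, and $\cN A=0$ if $A$ is supported in $\Pi_1$. Thus $\cN^2=0$, and $\cE=\cE_0(I-\cN)$ satisfies
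$$
\cF\cE=(I+\cN)(I-\cN)=I\ .
$$
This proves the theorem. \qed

\subsection{Proofs of Theorems~\ref{main} and~\ref{howe}}
Let $U=\bigoplus_{\pi\in\Pi'}\pi\otimes1_{\mathcal M_\pi}$, with $\Pi'\subset\Pi$ and nonzero multiplicity spaces $\mathcal M_\pi$. By Schur's lemma, the elements of $U(G)''$ are the bounded operators $\bigoplus A_\pi\otimes1_{\mathcal M_\pi}$. If such an operator is Schwartz, the choice $D_1=D_2=(2+\Delta_K)^N$ shows that the family $A=(A_\pi)$, extended by zero, belongs to $\cS(\Pi)$. The operator then equals $U(\cE A)$. This proves Theorem~\ref{main}.

For the pairs \eqref{pairs}, the group $G$ satisfies our standing assumptions. By \cite{KV,Ho2,Ho3},
$$
L^2(\bR^n)=\bigoplus_\xi\ \xi\otimes\pi_\xi\ ,
$$
where the $\xi$ are pairwise inequivalent irreducible representations of $\widetilde H$, and the $\pi_\xi$ are pairwise inequivalent lowest weight representations of $G$. Hence the commutant of $\omega(\widetilde H)$ is $\omega(G)''$.

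The algebra $\fU(\fg)$ acts by differential operators with polynomial coefficients. So an operator with Schwartz kernel that commutes with $\omega(\widetilde H)$ defines a family $A\in\cS(\Pi)$, which depends continuously on the kernel, and the operator equals $\omega(\cE A)$.

Conversely, in suitable symplectic coordinates the harmonic oscillator $J=|x|^2-\sum_j\partial_j^2$ belongs to $\omega(\fk_\bC)$. For $f\in\cS(G)$ the operators $J^N\omega(f)J^N$ are then bounded for all $N$. So the matrix of $\omega(f)$ in the Hermite basis decreases rapidly, which means that its kernel is a Schwartz function. The formulation with symbols follows from the metaplectic covariance of the Weyl calculus. \qed

\subsection{Cusp forms and Fr\'echet representations}
The first corollary says that the discrete spectrum does not distinguish $\cS(G)$ from Harish-Chandra's Schwartz space.

\begin{corollary}
Let $h\in L^2(G)$ be a smooth vector for the action of $K\times K$. Then some $f\in\cS(G)$ has the same orthogonal projection as $h$ on the discrete spectrum of $L^2(G)$. In particular, every cusp form in the sense of Harish-Chandra is the projection of a function in $\cS(G)$.
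\end{corollary}

\begin{proof}
For a discrete series $\pi$, the operator $\pi(h)$ is defined by integrating $h$ against matrix coefficients. By Lemma~\ref{uniform} and the Cauchy--Schwarz inequality, $\|P_\tau\pi(h)P_\sigma\|\le\sz\tau^C\sz\sigma^C\|h\|_2$. Apply this to the derivatives of $h$ as in \eqref{decay}. It follows that the family $A=(\pi(h))$, extended by zero, belongs to $\cS(\Pi)$. Take $f=\cE A$.
\end{proof}

The second corollary is a Peter--Weyl expansion that needs no invariant inner product and no finiteness of multiplicities.

\begin{corollary}
Let $\mathcal V$ be a smooth Fr\'echet representation of $G$ of moderate growth. For $\pi\in\Pi$, let $\mathcal V_\pi$ be the closed span of the $(\fg,K)$-submodules of $\mathcal V$ isomorphic to the Harish-Chandra module of $\pi$. If the spaces $\mathcal V_\pi$ span a dense subspace, then every $v\in\mathcal V$ has a unique absolutely convergent expansion $v=\sum_\pi v_\pi$ with $v_\pi\in\mathcal V_\pi$, and each $v_\pi$ depends continuously on $v$.
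\end{corollary}

\begin{proof}
The algebra $\cS(G)$ acts continuously on $\mathcal V$. By the Casselman--Wallach theorem, the closure of each submodule in the definition of $\mathcal V_\pi$ is isomorphic to the space of smooth vectors of $\pi$.

Let $f_{\pi,\tau}$ be the image under $\cE$ of the family equal to $P_\tau$ at $\pi$ and to zero elsewhere. It acts as $P_\tau$ on $\mathcal V_\pi$ and as zero on the other spaces $\mathcal V_{\pi'}$. By density, for all $v\in\mathcal V$,
$$
f_{\pi,\tau}\,v=f_{\pi,\tau}\,P_\tau v\in\mathcal V_\pi\ ,\qquad\sum_\pi f_{\pi,\tau}\,v=P_\tau v\ .
$$
By \eqref{counting}, the last sum has at most $\sz\tau^C$ nonzero terms. Each norm of $f_{\pi,\tau}$ grows polynomially in $\tau$, uniformly in $\pi$, while each seminorm of $P_\tau v$ decreases rapidly. So $\sum_{\pi,\tau}f_{\pi,\tau}\,v$ converges absolutely to $v$. The map $v\mapsto v_\pi=\sum_\tau f_{\pi,\tau}\,v$ is continuous, is the identity on $\mathcal V_\pi$, and vanishes on the other $\mathcal V_{\pi'}$. This also gives uniqueness.
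\end{proof}

\subsection{Limits of the result}\label{s:limits}
In Theorem~\ref{main}, $\cS(G)$ cannot be replaced by $C_c^\infty(G)$ if one of the constituents $\pi$ is infinite-dimensional. Indeed, for $f$ of compact support the vector $\pi(f)e_\pi$ is analytic, whereas $u\otimes e_\pi^*$ is a Schwartz operator for every smooth vector $u$.

Discreteness of the spectrum and integrality of the Casimir eigenvalues do not suffice for (D). Let $G=SL_2(\bR)$ and let $U$ be the sum of the spherical unitary principal series with spectral parameters $\sqrt j$, $j\ge2$. If (D) held, the map $f\mapsto\big(\widetilde f(\sqrt j)\big)_j$, where $\widetilde f$ is the spherical transform, would send the bi-$K$-invariant functions in $\cS(G)$ onto the rapidly decreasing sequences. By the open mapping theorem there would be entire functions $h_j$ with $h_j(\sqrt k)=\delta_{jk}$ and $|h_j(z)|\le j^C$ for $|{\rm Im}\,z|\le2$. But $h_j$ has at least $2\sqrt j$ zeros within distance $1$ of $\sqrt j$. Jensen's formula on the disc of radius $2$ gives $4^{\sqrt j}\le j^C$, which is false for large $j$.

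We do not know whether Theorem~\ref{interpolation} extends to all irreducible unitary representations with integral infinitesimal character.

\end{document}
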